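\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}

\title{\bf Non-commutative Hilbert Modular Symbols Are Periods: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coefficients of Horozov's non-commutative Hilbert modular symbols are iterated integrals on geodesic diangles and triangles. His main theorem says that the integrals of type {\bf c} are periods in the sense of Kontsevich and Zagier. We give a short proof that works directly with the elementary definition of a period. The image of a diangle or triangle lies in a real algebraic surface, and one explicit function vanishes on the boundary of the domain of iteration. Counting preimages then writes the iterated integral as a finite sum of integrals of semi-algebraic functions over a cube.
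\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A classical modular symbol pairs a cusp form with a geodesic between two cusps \cite{M1}. Manin obtained a non-commutative symbol by iterating such integrals \cite{M2}. Horozov carried the construction over to Hilbert modular surfaces \cite{H1,H2}. In his theory, geodesics are replaced by geodesic diangles and triangles, and iterated path integrals by iterated integrals on membranes. The points of a membrane are ordered in two directions. For the integrals of type {\bf c}, these directions come from two rational functions $f_1,f_2$ on the surface $X$.

The main theorem of \cite{H2}, Theorem 3.7, states that the iterated integrals of type {\bf c} of algebraic $2$-forms on a geodesic diangle or triangle are periods in the sense of \cite{KZ}. Proposition 3.10(b) there treats a variant, called type {\bf c$'$}. (We use the numbering of the arXiv version.) The purpose of this paper is to give a simpler proof for both types; see Theorem \ref{main}.

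Let us recall the argument of \cite{H2}, which is the only earlier proof that we know. For an $m$-fold integral one forms an iterated fiber product of $m^2$ copies of $X$ and compares two constructions of it. One then introduces boundary divisors and an auxiliary region, and places the boundary of the domain of integration on those divisors. To arrive at the definition in \cite{KZ}, one still needs the comparison between periods of pairs of varieties and semi-algebraic integrals \cite{Fr,HM}. One also has to deal with the cusps, which are singular points lying on the domain.

Our proof takes place on an open subset of $X^m$ and has three steps.
\begin{enumerate}
\item An integral along a proper map into a semi-algebraic set of the same dimension is a period, because the map has a constant degree over each cell (Section 1).
\item The map that defines an iterated integral becomes proper, with a source that has no boundary, once we delete an explicit hypersurface from $X^m$ (Section 2).
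\item The image of a diangle or triangle lies in a real algebraic surface (Section 3).
\end{enumerate}
The third step does not appear in \cite{H2}. It lets us keep the given domain instead of replacing it by a homologous one. Thus we need no Stokes formula, homotopy invariance, resolution of singularities or comparison theorem. A fiber product occurs only for type {\bf c$'$}, whose definition contains one. No result of \cite{H1,H2} is used.

Several ideas are borrowed. It is Horozov's observation that the faces of the domain of iteration map to divisors, and that the geodesic edges lie on the curves of Hirzebruch and Zagier \cite{HZ}. Fixed sets of anti-holomorphic involutions are a classical source of real algebraic sets in arithmetic quotients; see Shimura \cite{S1}. Tamiozzo \cite{T} treats geodesics on modular curves in this way and attributes the point of view to Jaffee. The degree argument is standard in differential topology.

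\section{Periods}

\subsection{Semi-algebraic integrals}

Throughout, varieties, rational functions and algebraic forms are defined over $\Qb\subset\C$. (For $f_1,f_2$ this is implicit in \cite{H2}, where they define the boundary divisors.) Algebraic forms may have poles. Semi-algebraic sets and functions are defined over the real algebraic numbers or, equivalently, over $\Q$. We identify a variety with its complex points, and we embed $\PP^n(\C)$ in a Euclidean space by the real and imaginary parts of the functions
\begin{equation}\label{coords}
\frac{x_a\overline{x}_b}{|x_0|^2+\dots+|x_n|^2},\qquad 0\le a,b\le n.
\end{equation}
In this way quasi-projective varieties and their products become semi-algebraic sets.

A complex number is a \emph{period} if its real and imaginary parts are absolutely convergent integrals of rational functions over semi-algebraic domains in Euclidean space, all with rational coefficients \cite{KZ}. Periods form a ring. The integral of an integrable semi-algebraic function $\phi:(0,1)^r\to\R$ is a period: it is the volume of $\{0<w<\phi(y)\}$ minus the volume of $\{\phi(y)<w<0\}$.

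We use the stratification theorem \cite[\S9.1]{BCR}, over the real algebraic numbers. It says that a semi-algebraic set $S$ is a finite disjoint union of smooth submanifolds, called cells, each semi-algebraically diffeomorphic to an open cube, such that a cell meets the closure of another cell only if the latter has larger dimension. In particular, the cells of top dimension are open in $S$.

\subsection{Integrals along proper maps}

We call a continuous map $G$ on an $r$-manifold \emph{piecewise differentiable} if it is $C^1$ outside a closed set $N$, where $N$ is a countable union of submanifolds of dimension less than $r$, and the restriction of $G$ to each of them is $C^1$. Products of such maps are again piecewise differentiable. Both $N$ and $G(N)$ have $r$-dimensional measure zero.

The zeros of a $C^1$ function at which its differential does not vanish form a hypersurface, hence a null set. Applying this to the local equations of a submanifold $M$ of the target, we find that
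\begin{equation}\label{tangent}
\text{$dG$ takes values in $TM$ at almost every point of $G^{-1}(M)$.}
\end{equation}

\begin{lemma}\label{degree}
Let $\Omega$ be a regular $r$-form on a smooth quasi-projective variety $V$. Let $B$ be an oriented $r$-manifold without boundary, and let $G:B\to V$ be proper and piecewise differentiable. Suppose that $G(B)$ lies in a semi-algebraic set $S\subset V$ of real dimension at most $r$. If $\int_BG^*\Omega$ converges absolutely, then it is a period.
\end{lemma}

\begin{proof}
Stratify $S$. By \eqref{tangent}, the preimages of the cells of dimension less than $r$ contribute nothing. Let $\sigma\cong(0,1)^r$ be one of the other cells, and write $\Omega|_\sigma=\phi(y)\,dy$. Derivatives of semi-algebraic functions are semi-algebraic, so the real and imaginary parts of $\phi$ are semi-algebraic.

Since $\sigma$ is open in $S$, its preimage $B_\sigma$ is open in $B$. Thus $G:B_\sigma\to\sigma$ is a proper map of oriented $r$-manifolds with connected target, and it has a degree $n_\sigma\in\Z$ \cite[VIII.4]{D}. By Sard's theorem, almost every $y\in\sigma$ is a regular value outside $G(N)$. Such a point has finitely many preimages, and their number, counted with the sign of the Jacobian, is $n_\sigma$. Change of variables gives
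\[
\int_{(0,1)^r}|n_\sigma\phi|\,dy\le\int_{B_\sigma}|G^*\Omega|<\infty,
\qquad
\int_{B_\sigma}G^*\Omega=\int_{(0,1)^r}n_\sigma\phi\,dy .
\]
The last integral is a period. Now sum over the finitely many $\sigma$.
\end{proof}

\section{Iterated integrals on membranes}

\subsection{Definitions}

Let $X$ be an irreducible projective surface, possibly singular. Let $f_1,f_2$ be algebraically independent rational functions on $X$, and put $f=(f_1,f_2)$. At a point of indeterminacy we allow $f$ to take any of its limiting values in $\PP^1\times\PP^1$. In other words, we identify $f$ with the closure of its graph.

\begin{definition}
A \emph{membrane} is a continuous map $g:[0,1]^2\to X$, piecewise differentiable over the smooth locus of $X$, such that
\begin{equation}\label{membrane}
f(g(s,t))=(u(s),v(t))
\end{equation}
for some functions $u,v:[0,1]\to\PP^1$.
\end{definition}

Thus the two families of coordinate lines are sent into the fibers of $f_1$ and of $f_2$, as in \cite[Definition 2.2]{H2}.

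Let $\omega_1,\dots,\omega_m$ be algebraic $2$-forms on $X$, and consider the form
\[
\Omega=\omega_1(x_1)\wedge\dots\wedge\omega_m(x_m)
\]
on $X^m$. Fix a compact set $A\subset[0,1]^2$, with boundary $\partial A$ in $\R^2$. Fix also two permutations $\rho_1,\rho_2$ of $\{1,\dots,m\}$, and a set $E\subset\{1,\dots,m\}^2$ that contains the diagonal.

\begin{definition}[Type {\bf c}]\label{typec}
Let $D$ be the compact set of points $(s_1,t_1,\dots,s_m,t_m)$ such that
\[
s_{\rho_1^{-1}(1)}\le\dots\le s_{\rho_1^{-1}(m)},\qquad
t_{\rho_2^{-1}(1)}\le\dots\le t_{\rho_2^{-1}(m)},
\]
and $(s_i,t_j)\in A$ for all $(i,j)\in E$. Define $G:D\to X^m$ by $x_j=g(s_j,t_j)$. The iterated integral of type {\bf c} is
\[
\int_{g,A}^{\rho_1,\rho_2}\omega_1\cdots\omega_m=\int_DG^*\Omega .
\]
\end{definition}

In the notation of \cite{H2} we have $s_j=t_{1,\rho_1(j)}$ and $t_j=t_{2,\rho_2(j)}$; this relabeling affects at most a sign. Definition 2.9 of that paper imposes the condition $(s_i,t_j)\in A$ for all pairs, whereas its Subsection 3.3 imposes it for $i=j$. The set $E$ lets us treat both conventions at once. Forms are integrated over the set where they are defined, and an integral is said to exist when it converges absolutely.

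\subsection{The boundary of the domain}

Let $C\subset X$ be a closed algebraic curve, possibly reducible. The closure of the graph of $f$ is an irreducible surface, so its part over $C$ has dimension at most one. Hence some non-zero polynomial $Q$ in two variables over $\Qb$ vanishes on $f(C)\cap\C^2$. Put
\[
h=\prod_{i<j}\bigl(f_1(x_i)-f_1(x_j)\bigr)\bigl(f_2(x_i)-f_2(x_j)\bigr)
\prod_{i,j}Q\bigl(f_1(x_i),f_2(x_j)\bigr).
\]
The $2m$ functions $f_k(x_j)$ on $X^m$ are algebraically independent, so $h\ne0$. Let $X^\circ$ be the set of smooth points of $X$ at which $f_1$, $f_2$ and all the $\omega_j$ are regular. Then
\begin{equation}\label{V}
V=\{x\in(X^\circ)^m\mid h(x)\ne0\}
\end{equation}
is a smooth, dense, Zariski open subset of $X^m$ on which $\Omega$ is regular.

\begin{lemma}\label{boundary}
If $g(\partial A)\subset C$, then $B=G^{-1}(V)$ is open in $\R^{2m}$, and $G:B\to V$ is proper.
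\end{lemma}

\begin{proof}
The map is proper because $D$ is compact. At a point of $B$ we have $f_1(x_i)=u(s_i)$ and $f_2(x_j)=v(t_j)$, and these values are finite. Since $h\ne0$, the $s_i$ are distinct, the $t_j$ are distinct, and $Q(u(s_i),v(t_j))\ne0$ for all $i,j$. By \eqref{membrane}, the last condition gives $g(s_i,t_j)\notin C$, hence $(s_i,t_j)\notin\partial A$. So $B$ lies in the interior of $D$. It is open in $D$, and therefore in $\R^{2m}$.
\end{proof}

\section{Hilbert modular symbols}

\subsection{Geodesic triangles and diangles}

Let $K=\Q(\sqrt d)$ be a real quadratic field, and write $\alpha_1,\alpha_2$ for the two real images of $\alpha\in K$. The group $GL_2(K)$ acts on $\HH^2\cup\PP^1(K)$ by linear fractional transformations, applied to $\overline z_i$ instead of $z_i$ when the $i$-th image of the determinant is negative. Let $GL_2^+(K)$ be the subgroup with totally positive determinant. Let $\Gamma\subset PGL_2^+(K)$ be commensurable with $PSL_2(\mathcal O_K)$, and let
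\[
p:\HH^2\cup\PP^1(K)\to X_\Gamma
\]
be the projection onto the Baily--Borel compactification of $\Gamma\backslash\HH^2$.

For even $k$, let $M_k$ be the space of Hilbert modular forms of weight $(k,k)$ and any congruence level whose expansion $\sum c_\nu e^{2\pi i(\nu_1z_1+\nu_2z_2)}$ has algebraic coefficients. We recall the two classical facts that describe the model of $X_\Gamma$ over $\Qb$; see \cite{BB} and \cite[\S1]{S2}, and note that $\Gamma$ is a congruence group by \cite{Se}.
\begin{itemize}
\item[(a)] The space $M_k$ is stable under $F\mapsto F|_k\gamma$ for $\gamma\in GL_2^+(K)$.
\item[(b)] For a suitable $k$ there are forms $F_0,\dots,F_n\in M_k$ for $\Gamma$, without common zeros, that embed $X_\Gamma$ in $\PP^n$.
\end{itemize}
The homogeneous polynomial relations of a given degree among such forms are the solutions of a linear system with algebraic coefficients. So they are spanned by relations over $\Qb$. Since any three Hilbert modular functions are algebraically dependent over $\C$, any three quotients of elements of $M_k$ are algebraically dependent over $\Qb$, and hence over $\Q$. The same holds for any two quotients of elliptic modular forms of equal weight with algebraic Fourier coefficients.

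Let $\Delta\subset\HH^2$ be the diagonal, and let $\ell=\{(it,it)\mid t>0\}$.

\begin{definition}
A \emph{geodesic triangle} is a $GL_2(K)$-translate of the ideal triangle in $\Delta$ with vertices $0,1,\infty$. A \emph{geodesic diangle} is a $GL_2(K)$-translate of the sector of $i\R_{>0}\times i\R_{>0}$ between $\ell$ and $\mathrm{diag}(\alpha,1)\ell$, for some $\alpha\in K^\times$. We include the edges and the vertices, so both are compact in the Satake topology.
\end{definition}

\begin{lemma}\label{real}
Let $U$ be a geodesic diangle or triangle. Then $p(\partial U)$ lies in an algebraic curve, and $p(U)$ lies in a semi-algebraic set of real dimension at most two.
\end{lemma}

\begin{proof}
The sets that we construct are closed, so we may ignore the vertices. Let $L_1$ and $L_2$ be the fixed sets of the involutions
\[
\iota_1(z)=(-\overline z_1,-\overline z_2),\qquad
\iota_2(z)=(-\overline z_2,-\overline z_1).
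\]
Every element of $GL_2(K)$ has the form $\gamma\cdot\mathrm{diag}(\epsilon,1)$, with $\gamma\in GL_2^+(K)$ and $\epsilon\in\{\pm1,\pm\sqrt d\}$. The second factor preserves $\ell$ and $L_1$, and it maps $\Delta$ to $\Delta$ or to $L_2$. Hence $U$ lies in $\gamma\Delta$, $\gamma L_1$ or $\gamma L_2$ for some $\gamma\in GL_2^+(K)$. Each edge is a translate of $\ell$, so it lies in a $GL_2^+(K)$-translate of $\Delta$. For $\gamma\in GL_2^+(K)$, facts (a) and (b) give
\[
p(\gamma z)=(H_0(z):\dots:H_n(z)),\qquad H_a=F_a|_k\gamma\in M_k .
\]

On $\Delta$ the $H_a$ become elliptic modular forms of weight $2k$, whose Fourier coefficients are finite sums of the $c_\nu$. Any two of their quotients are algebraically dependent over $\Q$. So $p(\gamma\Delta)$ lies in an algebraic curve, which has real dimension two. This settles the edges and the case $U\subset\gamma\Delta$.

For $j=1$ or $2$, put $H^*(z)=\overline{H(\iota_jz)}$. This operation preserves $M_k$. Indeed, $\iota_j$ normalizes the principal congruence subgroups whose level is a rational integer, and the Fourier coefficients of $H^*$ are the numbers $\overline c_\nu$, up to a change of index. On $L_j$ we have $H^*=\overline H$. There the functions \eqref{coords}, evaluated at $p(\gamma z)$, are equal to
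\[
P_{ab}=\frac{H_aH_b^*}{H_0H_0^*+\dots+H_nH_n^*},
\]
and their real and imaginary parts are equal to $(P_{ab}+P_{ba})/2$ and $(P_{ab}-P_{ba})/2i$. These are quotients of elements of $M_{2k}$. Thus any three of the real coordinates satisfy a non-trivial polynomial equation over $\Q$ on $p(\gamma L_j)$. These equations define a real algebraic set of dimension at most two.
\end{proof}

\subsection{The period theorem}

We now take $X=X_\Gamma$ in Section 2. An integral of type {\bf c} is \emph{on $U$} if $g(A)\subset p(U)$ and $g(\partial A)$ lies in $p(\partial U)$ or, more generally, in any algebraic curve. This includes the setting of \cite[\S3.3]{H2}, where the boundary lies on Hirzebruch--Zagier curves.

To iterate on triangles, Horozov also uses the following variant \cite[Definition 3.9]{H2}, which requires no membrane.

\begin{definition}[Type {\bf c$'$}]
Let $Y$ be the variety of $m\times m$ arrays $(x_{ij})$ of points of $X$ such that $f_1(x_{ij})$ depends only on $i$ and $f_2(x_{ij})$ only on $j$. Let $J:Y\to X^m$ send an array to its diagonal. The iterated integral of type {\bf c$'$} on $U$ is the integral of $J^*\Omega$ over $U^m\times_{X^m}Y$, oriented by the projection to $U^m$.
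\end{definition}

In \cite{H2} the map $J$ selects the entries $(\rho_1(j),\rho_2(j))$. Renumbering the rows and columns turns these into the diagonal.

\begin{theorem}[Horozov]\label{main}
Let $U$ be a geodesic diangle or triangle, and let $\omega_1,\dots,\omega_m$ be algebraic $2$-forms on $X_\Gamma$. Every iterated integral of these forms on $U$, of type {\bf c} or {\bf c$'$}, is a period whenever it exists.
\end{theorem}

\begin{proof}
By Lemma \ref{real}, $p(U)$ lies in a semi-algebraic set $S$ of real dimension at most two, and $p(\partial U)$ lies in an algebraic curve $C$. For type {\bf c}, take $C$ to contain $g(\partial A)$. Define $V$ by \eqref{V}. Its complement in $X^m$ is a finite union of complex manifolds of dimension less than $2m$, and a holomorphic $2m$-form restricts to zero on each of them. By \eqref{tangent}, only the part of the domain of integration that lies over $V$ contributes.

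For type {\bf c}, this part is an open subset of $\R^{2m}$ that maps properly to $V$, by Lemma \ref{boundary}. Its image lies in $S^m\cap V$, which has real dimension at most $2m$. So the integral is a period by Lemma \ref{degree}.

For type {\bf c$'$}, multiply $Q$ by a further factor, so that the generically finite map $f$ is a finite unramified covering over $\{Q\ne0\}\subset\C^2$. In an array with diagonal $x\in V$, each entry $x_{ij}$ with $i\ne j$ is an arbitrary point of the fiber of $f$ over $(f_1(x_i),f_2(x_j))$. Hence $J$ is a finite covering over $V$. No point of $V$ has a coordinate on $C$, so the part of the compact set $U^m$ that lies over $V$ is a $2m$-manifold without boundary, proper over $V$. The part of $U^m\times_{X^m}Y$ over $V$ is a finite covering of it and has the same properties. Its image again lies in $S^m\cap V$, and Lemma \ref{degree} applies.
\end{proof}

The last paragraph applies equally to any union of connected components of this covering. It therefore includes the pieces into which the domain is cut in \cite[\S3.3]{H2} by the divisors where two rows or two columns agree, since those divisors lie over the complement of $V$.

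\begin{remark}[Cusp forms]
Let $\varphi\in M_2$ be a cusp form for $\Gamma$, for instance a normalized Hecke eigenform. Then
\[
\omega=(2\pi i)^2\varphi\,dz_1\wedge dz_2
\]
is algebraic. Indeed, the operators $\frac1{2\pi i}\frac{\partial}{\partial z_j}$ preserve algebraicity of Fourier coefficients. So the modular function $\omega/(df_1\wedge df_2)$ is a quotient of Fourier series with algebraic coefficients, and it is defined over $\Qb$ by the linear algebra argument of Subsection 3.1. The factor $(2\pi i)^2$ is suppressed in \cite{H2}.

For such forms the integrals of type {\bf c$'$} always exist. Those of type {\bf c} exist when $g|_A$ is a parametrization of $U$ followed by $p$. In both cases the integral of the absolute value is at most a constant times $\prod_j\int_U|p^*\omega_j|$. To see that each factor is finite, move a vertex of $U$ to $\infty$. Near that vertex $U$ becomes a flat sector or half-strip on which $\mathrm{Im}\,z_1/\mathrm{Im}\,z_2$ stays between two positive constants, and a cusp form decays exponentially there.

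Thus the coefficients of the non-commutative Hilbert modular symbols of types {\bf c} and {\bf c$'$} attached to these forms are periods. For $m=1$ we recover the statement for the commutative symbols, \cite[Theorem 3.5]{H2}.
\end{remark}

\begin{thebibliography}{BCR}
\small

\bibitem[BB]{BB} Baily, W. L., Borel, A.: Compactification of arithmetic quotients of bounded symmetric domains, Ann. of Math. 84 (1966), 442--528.

\bibitem[BCR]{BCR} Bochnak, J., Coste, M., Roy, M.-F.: Real Algebraic Geometry, Springer, 1998.

\bibitem[D]{D} Dold, A.: Lectures on Algebraic Topology, Springer, 1972.

\bibitem[Fr]{Fr} Friedrich, B.: Periods and algebraic de Rham cohomology, arXiv:math/0506113.

\bibitem[HZ]{HZ} Hirzebruch, F., Zagier, D.: Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus, Invent. Math. 36 (1976), 57--113.

\bibitem[H1]{H1} Horozov, I.: Non-commutative two dimensional modular symbol, arXiv:math/0611955.

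\bibitem[H2]{H2} Horozov, I.: Noncommutative Hilbert modular symbols, Algebra Number Theory 9 (2015), 317--370; arXiv:1308.4991.

\bibitem[HM]{HM} Huber, A., M\"uller-Stach, S.: Periods and Nori Motives, Springer, 2017.

\bibitem[KZ]{KZ} Kontsevich, M., Zagier, D.: Periods, in Mathematics Unlimited -- 2001 and Beyond, Springer, 2001, 771--808.

\bibitem[M1]{M1} Manin, Yu. I.: Parabolic points and zeta functions of modular curves, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem[M2]{M2} Manin, Yu. I.: Iterated integrals of modular forms and noncommutative modular symbols, in Algebraic Geometry and Number Theory, Progr. Math. 253, Birkh\"auser, 2006, 565--597.

\bibitem[Se]{Se} Serre, J.-P.: Le probl\`eme des groupes de congruence pour $SL_2$, Ann. of Math. 92 (1970), 489--527.

\bibitem[S1]{S1} Shimura, G.: On the real points of an arithmetic quotient of a bounded symmetric domain, Math. Ann. 215 (1975), 135--164.

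\bibitem[S2]{S2} Shimura, G.: The special values of the zeta functions associated with Hilbert modular forms, Duke Math. J. 45 (1978), 637--679.

\bibitem[T]{T} Tamiozzo, M.: Special curves in modular surfaces, arXiv:2105.11047.

\end{thebibliography}
\end{document}
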